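\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[centering,margin=1in]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator*{\hocolim}{hocolim}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prob}[theo]{Problem}

\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{examples}[theo]{Examples}

\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\title[Kac-Moody groups with the same classifying space]{Infinitely many Kac-Moody groups\\ with the same classifying space}
\author{Claude}
\date{Autonomous unpublished manuscript}

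\begin{document}

\begin{abstract}
A compact Lie group is determined by the homotopy type of its classifying space. By work of Aguad\'e and Ruiz, a Kac-Moody group of rank two is determined up to finitely many possibilities. In this paper we settle the corresponding finiteness problem in every rank. We show that finiteness holds in rank at most three. On the other hand, in each rank $n\ge 4$, almost every simply connected Kac-Moody group shares the integral homotopy type of its classifying space with infinitely many pairwise non-isomorphic ones of the same rank. Our equivalences respect the maximal tori. As a corollary, neither the homotopy type nor the equivariant cohomology ring of a Kac-Moody flag variety determines the Cartan matrix, even up to finite ambiguity, and even among symmetric matrices. The main tool is a general theorem stating that the stabilizer of a homotopy class of maps is never a proper profinitely dense subgroup of a finitely generated group.
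\end{abstract}

\maketitle

\section{Introduction}

Compact Lie groups are rigid from the point of view of homotopy theory. Two simply connected ones are isomorphic as soon as they are homotopy equivalent \cite{Sc}, and two arbitrary ones are isomorphic as soon as their classifying spaces are homotopy equivalent \cite{Not}. The unitary form $K(A)$ of the Kac-Moody group attached to a generalized Cartan matrix $A$ has much of the same structure: a maximal torus $T$, a Weyl group $W$, and a flag variety $K(A)/T$ with its Schubert cells. The homotopy theory of $BK(A)$ was developed by Kitchloo and Broto \cite{Ki,BK}; see also \cite{ABKS,Fo}. A basic problem in this theory is to decide how much of $A$ is remembered by $BK(A)$, by the map $BT\to BK(A)$, or by the flag variety.

In rank two, the classifying spaces were classified by Aguad\'e and Ruiz \cite{AR}. They found non-isomorphic groups with equivalent classifying spaces. However, the product $a_{12}a_{21}$ is a homotopy invariant, so only finitely many groups correspond to a given homotopy type. As far as we know, it has remained open whether such a finiteness result holds in any higher rank.

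We show that it holds in rank three, and that it fails in every rank $n\ge 4$, for a set of matrices of density one (Theorem~\ref{main}). For instance, consider the matrices
\begin{equation}\label{family}
A(t)=\begin{pmatrix} 2&-2&-3&-23\\ -3&2&-2&-2\\ -2&-3&2&-2\\ -t&-2&-2&2\end{pmatrix},\qquad t=1,2,3,\ldots\,.
\end{equation}
The homotopy type of $BK(A(t))$ turns out to be a periodic function of $t$. So are the homotopy type of the flag variety and its equivariant cohomology ring. All of these statements are integral, i.e., no localization or completion is involved.

The source of the equivalences is the fact that an indefinite Weyl group is often profinitely dense in a much larger arithmetic group. We prove that the homotopy class of the map $BT\to BK(A)$ is then invariant under this larger group. Its elements can be used to reglue a homotopy pushout, which changes the Cartan matrix but not the space. The main difficulty is that $BT$ is the source of many phantom maps \cite{Mc}, so a homotopy cannot be obtained by working one prime or one Postnikov stage at a time.

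In Section~\ref{background}, we collect the facts that we need about Kac-Moody groups and arithmetic groups. In Section~\ref{stabilizers}, we prove the general theorem on stabilizers of homotopy classes. In Section~\ref{applications}, we apply it to construct infinite families of Kac-Moody groups with the same classifying space, including families with symmetric Cartan matrices. Finally, in Section~\ref{finiteness}, we recover the cokernel of $A$ from $BK(A)$, and deduce that rank four is the first one in which such families exist.

\section{Background}\label{background}

This section fixes the notation and states the results that we quote.

\subsection{Kac-Moody groups}\label{km}
Let $A=(a_{ij})$ be a generalized Cartan matrix of size $n$; we refer to $n$ as the {\em rank}. Let $L$ be the lattice with basis $h_1,\ldots,h_n$, and define $\alpha_j\in L^*$ by $\alpha_j(h_i)=a_{ij}$. The Weyl group $W\subset GL(L)$ is generated by the reflections $s_i(x)=x-\alpha_i(x)h_i$. We denote by $K=K(A)$ the unitary form of the simply connected Kac-Moody group \cite{KP}, and call it simply a {\em Kac-Moody group}. It is generated by $n$ copies of $SU(2)$, and has maximal torus $T=L\otimes\RR/\ZZ$.

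For $I\subset\{1,\ldots,n\}$, let $A_I$ be the corresponding principal submatrix, and let $K_I$ be the subgroup generated by $T$ and the copies of $SU(2)$ indexed by $I$. It is obtained from $K(A_I)\rtimes T$ by identifying the maximal torus of $K(A_I)$ with its image in $T$. Hence $K_I$, together with its subgroups $K_{I'}$ for $I'\subset I$, depends only on $L$ and on the pairs $(h_i,\alpha_i)$ with $i\in I$.

The set $I$ is called {\em spherical} if $A_I$ is of finite type. In this case, $K_I$ is the compact connected Lie group with the above root datum. A set containing two indices $i\ne j$ with $a_{ij}a_{ji}\ge 4$ is not spherical. We use the following known results.
\begin{itemize}
\item[(K1)] The natural map $\hocolim_I BK_I\to BK$, where $I$ ranges over the poset of spherical sets, is a homotopy equivalence \cite{Ki,BK}.
\item[(K2)] Every finite subgroup of $K$ is conjugate into some $K_I$ with $I$ spherical \cite{KP,BK}. In particular, every element of finite order is conjugate into $T$.
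\item[(K3)] Let $\pi$ be a finite $p$-group. The natural map
\[\coprod_{\rho}BC_K(\rho)^\wedge_p\longrightarrow \Map(B\pi,BK^\wedge_p)\]
is a homotopy equivalence \cite{BK}. Here $\rho$ ranges over the conjugacy classes of homomorphisms $\pi\to K$, and $C_K(\rho)$ is the centralizer.
\item[(K4)] The topological group $K(A)$ determines $A$ up to a permutation of the indices \cite[Chapter~8]{Ca}.
\end{itemize}
The last of these is used only to pass from infinitely many matrices to infinitely many isomorphism classes of groups.

\begin{defi}
We write $A\sim A'$ if there are homotopy equivalences $BK(A)\to BK(A')$ and $BT\to BT'$ which commute, up to homotopy, with the maps induced by the inclusions of the maximal tori.
\end{defi}

\subsection{Dense subgroups of arithmetic groups}
We call a subgroup $\Lambda$ of an abstract group $D$ {\em dense} if no proper subgroup of finite index in $D$ contains $\Lambda$. This is density in the profinite topology, and it is preserved by surjective homomorphisms. Density in the Zariski topology will always be named as such.

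Let $\widetilde G$ be a simply connected, absolutely almost simple algebraic group over $\QQ$, and let $\Gamma\subset\widetilde G(\QQ)$ be an arithmetic subgroup.
\begin{itemize}
\item[(A1)] A finitely generated Zariski dense subgroup of $\Gamma$ has open closure in the congruence completion of $\Gamma$ \cite{We,Nor}.
\item[(A2)] If the $\QQ$-rank of $\widetilde G$ is at least $2$, then the map from the profinite completion of $\Gamma$ onto the congruence completion has finite kernel \cite{BMS,Ra}.
\end{itemize}
We also recall that arithmetic groups are finitely generated, and that an isogeny maps arithmetic subgroups to arithmetic subgroups \cite[Chapter~4]{PR}. The following consequence is standard.

\begin{prop}\label{arith}
Let $G$ be a connected, absolutely almost simple group over $\QQ$, of $\QQ$-rank at least $2$. Let $G_0\subset G(\QQ)$ be an arithmetic subgroup, and $\Lambda\subset G_0$ a finitely generated Zariski dense subgroup. Then $G_0$ has a subgroup $C$ of finite index such that $\Lambda\cap C$ is dense in $C$.
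\end{prop}

\begin{proof}
In the simply connected cover of $G$, choose an arithmetic subgroup $\Gamma$ which maps into $G_0$. The preimage $\widetilde\Lambda\subset\Gamma$ of $\Lambda$ is finitely generated and Zariski dense. By (A1) and (A2), its closure in the profinite completion of $\Gamma$ has finite index. So $\widetilde\Lambda$ is dense in a subgroup of finite index in $\Gamma$, and we let $C$ be the image of this subgroup.
\end{proof}

\section{Stabilizers of homotopy classes}\label{stabilizers}

In this section we prove our main tool, Theorem~\ref{stab}. Kac-Moody groups play no role here.

\subsection{Lifting dense subgroups}
Recall that a {\em crossed homomorphism} from a group $D$ to a $D$-module is a map $c$ satisfying $c(gg')=c(g)+g\,c(g')$.

\begin{lem}\label{crossed}
Let $H$ be a $D$-module which is finitely generated as an abelian group. A crossed homomorphism $c\colon D\to H$ which vanishes on a dense subgroup is zero.
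\end{lem}

\begin{proof}
For $N\ge1$, the set $c^{-1}(NH)$ is the stabilizer of $0$ for the action $g\cdot a=c(g)+ga$ on the finite set $H/NH$. Thus it is a subgroup of finite index. It contains a dense subgroup, so it equals $D$. Now use $\bigcap_N NH=0$.
\end{proof}

The next lemma is what allows us to avoid phantom maps. Its proof singles out lifts by imposing equations whose Fox Jacobian is invertible. This device is familiar from the homology localization and the algebraic closure of groups \cite{Bo,Le}. We say that a group is {\em finitely generated over} a subgroup $\Lambda$ if it is generated by $\Lambda$ and finitely many further elements.

\begin{lem}\label{lift}
Let $q\colon E\to D$ be a surjective homomorphism whose kernel $M$ is a finitely generated abelian group. Let $\Lambda\subset E$ be a subgroup such that $q(\Lambda)$ is dense in $D$, and $D$ is finitely generated over $q(\Lambda)$. Then there is a subgroup $E'$ with $\Lambda\subset E'\subset E$ such that $q(E')=D$, the subgroup $\Lambda$ is dense in $E'$, and $E'$ is finitely generated over $\Lambda$.
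\end{lem}

\begin{proof}
Conjugation makes $M$ a $D$-module. Let $R$ be the image of $\ZZ[D]$ in ${\rm End}(M)$; it is finitely generated as an abelian group. Choose $y_1,\ldots,y_r\in E$ whose images generate $D$ over $q(\Lambda)$. Let $P$ be the free product of $\Lambda$ and the free group on $t_1,\ldots,t_r$. For $\mu=(\mu_1,\ldots,\mu_r)\in M^r$, define
\[\psi_\mu\colon P\to E\,,\qquad \psi_\mu|_\Lambda={\rm id}\,,\qquad \psi_\mu(t_k)=\mu_ky_k\,.\]
The surjection $q\psi_\mu\colon P\to D$ does not depend on $\mu$. We denote it by $w\mapsto\bar w$, and its kernel by $\Omega$.

Let $d=(d_1,\ldots,d_r)\colon P\to R^r$ be the crossed homomorphism which vanishes on $\Lambda$ and sends $t_k$ to the $k$-th basis vector $e_k$. We have
\begin{equation}\label{fox}
\psi_\mu(w)\,\psi_0(w)^{-1}=\sum_k d_k(w)\,\mu_k\qquad\mbox{in $M$}\,,
\end{equation}
because both sides are crossed homomorphisms in $w$, and they agree on $\Lambda$ and on the $t_k$.

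For $\omega,\omega'\in\Omega$ and $w\in P$, we have
\[d(\omega\omega')=d(\omega)+d(\omega')\,,\qquad d(w\omega w^{-1})=\bar w\,d(\omega)\,,\qquad d(w\omega)=d(w)+\bar w\,d(\omega)\,.\]
Hence $d(\Omega)$ is a $D$-submodule of $R^r$, and $d$ induces a crossed homomorphism $D\to R^r/d(\Omega)$. The latter vanishes on $q(\Lambda)$, so it is zero by Lemma~\ref{crossed}. In particular, there are $\omega_1,\ldots,\omega_r\in\Omega$ with $d(\omega_k)=e_k$. Then \eqref{fox} gives $\psi_\mu(\omega_k)=\mu_k+\psi_0(\omega_k)$ in $M$. We now replace each $y_k$ by $\psi_0(\omega_k)^{-1}y_k$. This changes neither $\Omega$ nor $d$, and afterwards we have
\begin{equation}\label{normal}
\psi_\mu(\omega_k)=\mu_k\qquad\mbox{for all $\mu$ and $k$}\,.
\end{equation}

Let $E'$ be generated by $\Lambda$ and the new elements $y_1,\ldots,y_r$. Only the density of $\Lambda$ remains to be checked. Let $\Delta\subset E'$ be a subgroup of finite index containing $\Lambda$. Since $q(\Lambda)$ is dense, we have $q(\Delta)=D$. So there is $\mu\in M^r$ with $\mu_ky_k\in\Delta$ for all $k$. Then $\psi_\mu(P)\subset\Delta$, and \eqref{normal} shows that $\mu_k\in\Delta$. It follows that $y_k\in\Delta$ for all $k$, i.e., $\Delta=E'$.
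\end{proof}

\subsection{The stabilizer theorem}
We work with simplicial sets. A group acting on $Y$ acts on maps out of $Y$ by $gf:=f\circ g^{-1}$.

\begin{theo}\label{stab}
Let $C$ be a finitely generated group acting on a space $Y$ with finitely generated homology groups. Let $X$ be a simply connected space with finitely generated homotopy groups, and let $f\colon Y\to X$ be a map. If $gf\simeq f$ for all $g$ in a dense subgroup of $C$, then $gf\simeq f$ for all $g\in C$.
\end{theo}

\begin{proof}
We may assume that $X$ is a minimal Kan complex. Then $X$ is the inverse limit of its Postnikov tower, in which $X_1$ is a point and $X_k\to X_{k-1}$ is a principal bundle for the simplicial abelian group $K(\pi_k,k)$, with $\pi_k=\pi_k(X)$; see \cite[\S25]{Ma}. The spaces $\mathcal M_k:=\Map(Y,X_k)$ form a $C$-equivariant tower of Kan fibrations with limit $\mathcal M_\infty=\Map(Y,X)$. Let $f_k\in\mathcal M_k$ be the image of $f_\infty:=f$.

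For $1\le k\le\infty$, let $\Gamma_k$ be the group of pairs $(g,\gamma)$, where $g\in C$ and $\gamma$ is a homotopy class of paths from $f_k$ to $gf_k$ in $\mathcal M_k$. The product is
\[(g,\gamma)(g',\gamma')=(gg',\,\gamma*g\gamma')\,.\]
These groups form a tower with $\Gamma_1=C$. Let $\Lambda_k$ be the image of $\Gamma_\infty$ in $\Gamma_k$. Then $\Lambda_1$ is the stabilizer of the homotopy class of $f$, which is dense in $C$ by hypothesis.

Let us describe the map $\Gamma_k\to\Gamma_{k-1}$. The fiber $F$ of $\mathcal M_k\to\mathcal M_{k-1}$ over $f_{k-1}$ contains $f_k$, and is a principal homogeneous space under $\Map(Y,K(\pi_k,k))$. The kernel of $\Gamma_k\to\Gamma_{k-1}$ is the image of $\pi_1(F,f_k)=H^{k-1}(Y;\pi_k)$. So it is a finitely generated abelian group.

To find the image, note that $\pi_0(F)$ is a torsor under the finitely generated abelian group $H:=H^k(Y;\pi_k)$. An element $(g,\gamma)\in\Gamma_{k-1}$ acts on $\pi_0(F)$ by applying $g$, and then transporting back along $\gamma$. Transport commutes with the principal action, so
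\[(g,\gamma)(\xi+a)=(g,\gamma)\xi+ga\qquad\mbox{for $\xi\in\pi_0(F)$, $a\in H$}\,.\]
Therefore, the formula $(g,\gamma)[f_k]=[f_k]+c_k(g,\gamma)$ defines a crossed homomorphism $c_k\colon\Gamma_{k-1}\to H$. An element of $\Gamma_{k-1}$ lifts to $\Gamma_k$ if and only if $c_k$ vanishes on it.

We now construct subgroups $\Lambda_k\subset C_k\subset\Gamma_k$ such that $\Lambda_k$ is dense in $C_k$, the group $C_k$ is finitely generated over $\Lambda_k$, and $C_k$ maps {\em onto} $C_{k-1}$. We start with $C_1=C$. Assume that $C_{k-1}$ has been constructed. Since $c_k$ vanishes on $\Lambda_{k-1}$, it vanishes on $C_{k-1}$, by Lemma~\ref{crossed}. Hence the preimage $E\subset\Gamma_k$ of $C_{k-1}$ maps onto $C_{k-1}$, with finitely generated abelian kernel. Lemma~\ref{lift}, applied to $\Lambda_k\subset E$, provides $C_k$.

Given $g\in C$, we can thus choose a compatible sequence of elements $(g,\gamma_k)\in C_k$. We represent the classes $\gamma_k$ by strictly compatible paths, inductively. Indeed, any representative of $\gamma_k$ projects to a path which is homotopic, relative to its endpoints, to the chosen representative of $\gamma_{k-1}$; we lift this homotopy to $\mathcal M_k$, keeping the endpoints fixed. The resulting paths define a path from $f$ to $gf$ in $\mathcal M_\infty$.
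\end{proof}

\begin{rem}
For a finite complex $Y$, two maps to $X$ are homotopic if they are so after profinite completion, by Sullivan's Hasse principle \cite{Su}. This principle fails for $Y=BT$. In the above proof, it is replaced by the surjectivity of the maps $C_k\to C_{k-1}$.
\end{rem}

\section{Applications to Kac-Moody groups}\label{applications}

\subsection{Borderings of a Cartan matrix}
We now fix a principal submatrix, and vary the remaining row and column.

\begin{defi}\label{admissible}
A generalized Cartan matrix $A_0$ of size $m$ is {\em admissible} if it is indecomposable and nonsingular, and one of the following holds:
\begin{itemize}
\item[(a)] $A_0$ is not symmetrizable (so $m\ge3$);
\item[(b)] $A_0$ is symmetric, $m\ge5$, and its quadratic form has Witt index at least $2$ over $\QQ$.
\end{itemize}
A {\em bordering} of $A_0$ is a generalized Cartan matrix $A$ of size $n=m+1$, with upper left block $A_0$, such that $a_{jn}a_{nj}\ge4$ for all $j\le m$.
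\end{defi}

Fix an admissible matrix $A_0$. Let $Q^\vee:=\ZZ h_1\oplus\cdots\oplus\ZZ h_m$ and $V:=Q^\vee\otimes\QQ$, and consider the lattice
\[P^\vee:=\{x\in V\,:\,\alpha_j(x)\in\ZZ\mbox{ for all $j\le m$}\}\supset Q^\vee\,.\]
We encode a bordering $A$ by the pair $(h,\varphi)\in P^\vee\times V^*$ defined by
\begin{equation}\label{pair}
\alpha_j(h)=a_{nj}\,,\qquad\varphi(h_j)=a_{jn}\qquad(j\le m)\,.
\end{equation}
If $x\in V$ and $y\in V^*$ are represented by the row $u=(\alpha_j(x))_j$ and the column $v=(y(h_j))_j$, then $y(x)=uA_0^{-1}v$. In particular, we have
\begin{equation}\label{det}
\det A=(2-\varphi(h))\det A_0\,.
\end{equation}

Let $W_0\subset GL(V)$ be the Weyl group of $A_0$. Let $G:=SL(V)$ in case (a). In case (b), let $G:=SO(V)$, for the $W_0$-invariant form $(h_i,h_j)=a_{ij}$. In both cases, $G$ is absolutely almost simple, of $\QQ$-rank at least $2$. The following lemma is known, cf. \cite{BH,ADLM}; we include a short proof.

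\begin{lem}\label{zariski}
The identity component of the Zariski closure of $W_0$ is $G$.
\end{lem}

\begin{proof}
Denote this component by $H$, and work over $\CC$. A nonzero $W_0$-stable subspace of $V_\CC$ is not killed by all the $\alpha_j$, so it contains some $h_j$, and hence all of them. Thus $W_0$ acts irreducibly. Moreover, $A_0$ is indefinite and $m\ge3$, so the Coxeter graph is neither finite nor affine. Therefore $W_0$ contains a nonabelian free group \cite{dH}, and $H$ is not abelian.

We claim that $H$ acts irreducibly. If $V_\CC$ had several $H$-isotypic components, then some $s_j$ would move one of them. As $s_j-1$ has rank one, this component would be a line. Then all of them would be lines, and $H$ would be abelian. So $V_\CC=V_1\otimes V_2$, where $H$ acts irreducibly on $V_1$ and trivially on $V_2$, and each $s_j$ is a tensor product of two operators. We have $\dim V_1\ge2$. The eigenvalues of $s_j$ are $-1,1,\ldots,1$, which forces $\dim V_2=1$.

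It follows that $H\subset SL(V_\CC)$ is semisimple. By \cite[Theorem~1.4]{Ka}, a connected irreducible semisimple subgroup normalized by a reflection of determinant $-1$ is either $SL(V_\CC)$ or $SO(b)$, for a nondegenerate symmetric form $b$. This settles case (b). If $H=SO(b)$, then $s_j$ preserves $b$ up to a scalar. The scalar is $1$, because the fixed hyperplane of $s_j$ is not totally isotropic. Hence $\alpha_j=2b(h_j,\cdot)/b(h_j,h_j)$, and $A_0$ is symmetrizable. This settles case (a).
\end{proof}

Let $G_0\subset G(\QQ)$ be the arithmetic subgroup consisting of the elements which preserve $P^\vee$ and $Q^\vee$, and act trivially on $P^\vee/Q^\vee$. It contains the subgroup of even elements of $W_0$. By Lemma~\ref{zariski} and Proposition~\ref{arith}, we can fix a subgroup
\[C\subset G_0\quad\mbox{of finite index, such that $W_0\cap C$ is dense in $C$}\,.\]
The group $C$ depends only on $A_0$. It is finitely generated and Zariski dense in $G$, and it contains a nontrivial element of every unipotent one-parameter subgroup of $G$ defined over $\QQ$. It acts on pairs by $g(h,\varphi):=(gh,\varphi\circ g^{-1})$.

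\subsection{Regluing the classifying space}

\begin{theo}\label{twist}
If the pairs of two borderings $A$, $A'$ of $A_0$ lie in the same $C$-orbit, then $A\sim A'$.
\end{theo}

\begin{proof}
Let these pairs be $(h,\varphi)$ and $g(h,\varphi)$. We use the notation of Section~\ref{km} for $A$. We have $L\otimes\QQ=V\oplus\QQ z$, where $z:=h_n-h$ is killed by $\alpha_1,\ldots,\alpha_m$. Extend the action of $G_0$ to $L\otimes\QQ$ by letting it fix $z$. Then $gh_n=h_n+(gh-h)\in h_n+Q^\vee$, and similarly for all elements of $G_0$. So $C$ acts on $L$, and hence on $BT$. As $s_1,\ldots,s_m$ fix $z$, the subgroup $W_0\cap C$ acts through the Weyl group of $A$.

Let $X$ be the homotopy colimit of the spaces $BK_I$ over the spherical subsets $I$ of $\{1,\ldots,m\}$. Let $f\colon BT\to X$ be the map corresponding to $I=\emptyset$. The indexing poset is finite and has a least element, and each $BK_I$ is simply connected of finite type. Hence $X$ is simply connected, with finitely generated homology and homotopy groups. For $j\le m$, the action of $s_j$ on $T$ extends to an inner automorphism of $K_{\{j\}}$, so $f\circ Bs_j\simeq f$. Thus the homotopy class of $f$ is fixed by $W_0\cap C$, and Theorem~\ref{stab} gives
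\begin{equation}\label{invariant}
f\circ Bg\simeq f\,.
\end{equation}

The only spherical set containing $n$ is $\{n\}$. By (K1), the space $BK(A)$ is therefore equivalent to the double mapping cylinder of
\begin{equation}\label{pushout}
X\xleftarrow{\;\;f\;\;}BT\longrightarrow BK_{\{n\}}\,.
\end{equation}

Now let $h_n':=gh_n$ and $\alpha_n':=\alpha_n\circ g^{-1}$. Then $h_1,\ldots,h_m,h_n'$ is a basis of $L$, and for $j\le m$ we have
\[\alpha_j(h_n')=\alpha_j(gh)=a_{nj}'\,,\qquad\alpha_n'(h_j)=\varphi(g^{-1}h_j)=a_{jn}'\,,\qquad\alpha_n'(h_n')=2\,.\]
So the root datum of $A'$ is realized on the same lattice $L$, with the same pairs $(h_j,\alpha_j)$ for $j\le m$. Consequently, $BK(A')$ is equivalent to the double mapping cylinder of
\[X\xleftarrow{\;\;f\;\;}BT\longrightarrow BK'_{\{n\}}\,,\]
where $K'_{\{n\}}$ is the compact connected Lie group with root datum $(L,h_n',\alpha_n')$.

The automorphism $g$ of $T$ is an isomorphism of root data, so it extends to an isomorphism $K_{\{n\}}\to K'_{\{n\}}$. This identifies the last diagram with \eqref{pushout}, with $f$ replaced by $f\circ Bg$. By \eqref{invariant}, the two double mapping cylinders are homotopy equivalent relative to $X$. The maximal tori of both groups map to these cylinders via $f\colon BT\to X$, so $A\sim A'$.
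\end{proof}

\subsection{Infinite families}
A point in the $C$-orbit of $(h,\varphi)$ always defines an integer matrix via \eqref{pair}, but its entries may have the wrong signs. The next result shows that the signs are correct infinitely often.

\begin{theo}\label{infinite}
Let $A$ be a bordering of an admissible matrix $A_0$. In case {\rm (a)}, assume that $A_0^{-1}$ has both a positive and a negative entry. In case {\rm (b)}, assume that $A$ is symmetric, and that the quadratic form of $A_0^{-1}$ takes both signs on the vectors with positive coordinates. Then there are infinitely many borderings $A'$ of $A_0$ with $A'\sim A$. In case {\rm (b)}, they can be chosen symmetric.
\end{theo}

\begin{proof}
By Theorem~\ref{twist}, it suffices to find a sequence in the $C$-orbit of $(h,\varphi)$ along which all the numbers \eqref{pair} tend to $-\infty$.

{\em Case} (a). There is a column $v$ with negative entries such that $A_0^{-1}v$ has entries of both signs. Otherwise, by connectedness, $A_0^{-1}$ would map the negative orthant into the positive or the negative orthant, contrary to the hypothesis. We can take $v$ rational, and then choose a rational row $u$ with negative entries such that $uA_0^{-1}v=0$. In other words, we have $x\in V$ and $y\in V^*$ with
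\[\alpha_j(x)<0\,,\qquad y(h_j)<0\qquad(j\le m)\,,\qquad\mbox{and}\qquad y(x)=0\,.\]

Next, we move $(h,\varphi)$ in its orbit so that
\begin{equation}\label{sign}
y(h)\,\varphi(x)<0\,.
\end{equation}
Since $h$ and $\varphi$ are nonzero and $C$ is Zariski dense, we may first assume that $y(h)\,\varphi(x)\ne0$. As $m\ge3$, there is $y'\in V^*$, not proportional to $y$, with $y'(x)=0$ and $y'(h)\ne0$. Choose $x'\in V$ with $y'(x')=0$ and $y(x')\ne0$. The transvection $1+t\,x'\otimes y'$ lies in $C$ for all $t$ in a nonzero subgroup of $\QQ$. It leaves $\varphi(x)$ unchanged, and adds $t\,y'(h)\,y(x')$ to $y(h)$. So \eqref{sign} can be achieved.

Finally, the transvection $1+t\,x\otimes y$ sends $(h,\varphi)$ to
\[\bigl(h+t\,y(h)\,x,\;\varphi-t\,\varphi(x)\,y\bigr)\,.\]
Let $t\,y(h)\to+\infty$, through values of $t$ for which this transvection lies in $C$. By \eqref{sign}, all the numbers \eqref{pair} tend to $-\infty$.

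{\em Case} (b). Here $\varphi=(h,\cdot)$, and this relation is preserved by $C$, so all the matrices arising from the orbit are symmetric. By hypothesis, the open cone $\{x\,:\,\alpha_j(x)<0\mbox{ for all $j\le m$}\}$ in $V\otimes\RR$ contains an isotropic vector. The form is isotropic over $\QQ$, so the rational isotropic vectors outside $h^\perp$ are dense among the real isotropic ones. Hence the cone contains $x\in V$ with $(x,x)=0$ and $(h,x)\ne0$.

The Witt index is at least $2$, so the form takes both signs on $x^\perp$. Choose a rational $x'\in x^\perp$ with $(x',x')(h,x)<0$. The Eichler transformations
\[\xi\longmapsto\xi+t\,(\xi,x)\,x'-t\,(\xi,x')\,x-\tfrac12\,t^2\,(x',x')(\xi,x)\,x\]
form a unipotent one-parameter subgroup of $G$, so they lie in $C$ for arbitrarily large $t$. For $\xi=h$, the coefficient of $t^2$ is a positive multiple of $x$. This concludes the proof.
\end{proof}

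\begin{examples}\label{ex}
(1) {\em Matrices with large entries}. Let $n\ge4$. Assume that $a_{ij}\le-3$ for all $i\ne j$, that $a_{12}a_{23}a_{31}\ne a_{21}a_{32}a_{13}$, and that the upper left block $A_0$ of size $n-1$ is nonsingular. Then $A_0$ is admissible of type (a), and $A$ is a bordering of it. The column $e=(1,1,0,\ldots,0)^t$ is such that all entries of $v=A_0e$ are negative. The third entry of $A_0^{-1}v=e$ is zero, so the third row of $A_0^{-1}$ has entries of both signs. Hence Theorem~\ref{infinite} applies to $A$.

(2) {\em The family \eqref{family}}. The block $A_0$ has determinant $-63$, and its two cyclic products are $-8$ and $-27$, so it is admissible. The last column of $A(t)$ gives $\varphi=4\alpha_2+5\alpha_3$, and thus $\varphi(h)=-18$ for all $t$. Let $x\in V$ be defined by $\alpha_1(x)=1$ and $\alpha_2(x)=\alpha_3(x)=0$. The transvection $1+k\,x\otimes\varphi$ fixes $\varphi$ and sends $h$ to $h-18kx$. So it takes the pair of $A(t)$ to that of $A(t+18k)$. It lies in $C$ for some integer $k>0$, and then $A(t)\sim A(t+18k)$ for all $t\ge1$.

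(3) {\em Symmetric matrices}. Let $A_0$ be the tridiagonal generalized Cartan matrix of size $8$ with $a_{j,j+1}=a_{j+1,j}=-3$. Its leading principal minors are
\[2,\;-5,\;-28,\;-11,\;230,\;559,\;-952,\;-6935\,,\]
so its signature is $(5,3)$. An indefinite rational form in at least five variables is isotropic, by Meyer's theorem. Applying this twice, we see that the Witt index is at least $2$. The last diagonal entry of $A_0^{-1}$ is positive. On the other hand, the form of $A_0^{-1}$ takes the value $-26$ on $(1,4,\ldots,4,1)=-(1,\ldots,1)A_0$. So Theorem~\ref{infinite} applies to every symmetric bordering of $A_0$.
\end{examples}

\subsection{Flag varieties}
The flag variety $K/T$ is the homotopy fiber of $BT\to BK$. Its Borel construction $ET\times_T(K/T)$ is the homotopy pullback of $BT\to BK\leftarrow BT$. Both depend only on the class of $A$ under $\sim$, so we obtain the following result.

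\begin{cor}
Let $A$ be as in Theorem~{\rm\ref{infinite}}. For infinitely many generalized Cartan matrices $A'$, the flag varieties $K(A)/T$ and $K(A')/T'$ are homotopy equivalent, and so are their Borel constructions over $BT\simeq BT'$. In particular, we have an isomorphism of graded $H^*(BT;\ZZ)$-algebras
\[H_T^*(K(A)/T;\ZZ)\cong H_{T'}^*(K(A')/T';\ZZ)\,,\]
and similarly for the Borel equivariant version of any multiplicative cohomology theory.
\end{cor}

\begin{rem}
The entries of $A$ appear as structure constants in the Chevalley formula. So the cohomology ring together with its Schubert basis does determine $A$, and the above isomorphisms cannot match the Schubert bases unless $A'$ is a reindexing of $A$.
\end{rem}

\section{The finiteness problem in every rank}\label{finiteness}

By \eqref{det}, the construction in the previous section does not change the determinant of $A$. We now show that, up to sign, this is true of any homotopy equivalence.

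\begin{prop}\label{center}
The homotopy type of $BK(A)$ determines the abelian group $\coker A$, and hence $|\det A|$.
\end{prop}

\begin{proof}
Let $Z\subset T$ be the intersection of the kernels of the characters $\alpha_i$. It is central in $K$, and its character group is $\coker A$. Let $\pi$ be a cyclic group of order $p^k$, and let $B:=BK^\wedge_p$. Call a component of $\Map(B\pi,B)$ {\em central} if evaluation at the base point restricts to a homotopy equivalence from this component to $B$. By (K2) and (K3), every component is represented by a homomorphism $\rho\colon\pi\to T$. We claim that it is central if and only if $\rho(\pi)\subset Z$.

If $\rho(\pi)\subset Z$, then $C_K(\rho)=K$, and the component is central by (K3). Conversely, assume that the component of $\rho$ is central. By adjunction, a map $B\pi\times B\pi\to B$ whose restriction to the first factor lies in this component is determined, up to homotopy, by its restriction to the second factor. Consider the two homomorphisms $\pi\times\pi\to T$ given by
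\[(a,b)\mapsto\rho(a)\,\rho(b)\qquad\mbox{and}\qquad(a,b)\mapsto\rho(a)\,s_i(\rho(b))\,.\]
Their restrictions to the second factor are conjugate in $K$, so they induce homotopic maps to $B$. By (K3), the two homomorphisms are conjugate, and therefore have the same kernel. The first one kills all pairs $(a^{-1},a)$, so $s_i\circ\rho=\rho$. But $s_i(\tau)=\tau\cdot h_i(\alpha_i(\tau))^{-1}$ for $\tau\in T$, and the cocharacter $h_i$ is injective. Hence $\alpha_i\circ\rho$ is trivial for all $i$, which proves the claim.

Distinct homomorphisms to $Z$ are not conjugate in $K$. So the number of central components is
\[|{\rm Hom}(\pi,Z)|=|\coker A\otimes\ZZ/p^k|\,.\]
These numbers, for all $p$ and $k$, determine the finitely generated abelian group $\coker A$.
\end{proof}

We can now state our main result in full.

\begin{theo}\label{main}
{\rm (1)} Up to isomorphism, only finitely many Kac-Moody groups of rank at most $3$ have a classifying space of a given homotopy type.

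{\rm (2)} Let $n\ge4$. Consider the generalized Cartan matrices $A$ of size $n$ for which there are infinitely many pairwise non-isomorphic Kac-Moody groups $K(A')$ of rank $n$ with $A'\sim A$, and so with $BK(A')\simeq BK(A)$. Their proportion among the generalized Cartan matrices of size $n$ with entries at least $-N$ tends to $1$ as $N\to\infty$.
\end{theo}

\begin{proof}
(1) In rank $2$, we have $\det A=4-a_{12}a_{21}$. In rank $3$, we have
\[\det A=8-2(a_{12}a_{21}+a_{13}a_{31}+a_{23}a_{32})+a_{12}a_{23}a_{31}+a_{21}a_{32}a_{13}\,,\]
and the last two terms are nonpositive. In both cases, $|\det A|$ bounds all the products $a_{ij}a_{ji}$. Since $a_{ij}$ and $a_{ji}$ vanish together, it bounds all the entries. Now apply Proposition~\ref{center}.

(2) The proportion of matrices with all off-diagonal entries at most $-3$ tends to $1$. The other two conditions in Example~\ref{ex}~(1) exclude only the zeros of two nonzero polynomials in these entries. So that example covers a set of density one, and the result follows from Theorem~\ref{infinite} and (K4).
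\end{proof}

For the borderings of a fixed non-symmetrizable matrix, Proposition~\ref{center} has a converse up to finite ambiguity.

\begin{prop}
Let $A_0$ be admissible of type {\rm (a)}, and let $d\ne2\det A_0$. The borderings of $A_0$ with determinant $d$ fall into finitely many classes under $\sim$.
\end{prop}

\begin{proof}
By \eqref{det}, the number $c:=\varphi(h)$ is fixed and nonzero. We have $\varphi(P^\vee)\subset\frac1\ell\ZZ$, where $\ell=|\det A_0|$. Fix a basis $e_1,\ldots,e_m$ of $P^\vee$. Acting by $SL(P^\vee)$, we can arrange that $h=ke_1$ with $k>0$. Then $\varphi(e_1)=c/k$, so $k$ divides the nonzero integer $\ell c$. Using the transvections $e_i\mapsto e_i\pm e_1$, we can further arrange that $0\le\varphi(e_i)<|c|/k$ for $i\ge2$. So our pairs lie in finitely many $SL(P^\vee)$-orbits. As $C$ has finite index in $SL(P^\vee)$, the result follows from Theorem~\ref{twist}.
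\end{proof}

Our results settle the finiteness problem, but they do not give a complete list of the homotopy types of the spaces $BK(A)$. In particular, the construction requires pairs of indices with $a_{ij}a_{ji}\ge4$, which suggests the following question.

\begin{prob}
Assume that $a_{ij}a_{ji}\le3$ for all $i\ne j$. Does the homotopy type of $BK(A)$ determine $A$?
\end{prob}

\end{document}
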